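\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Reduced phase space: a quotienting procedure\\ that allows ineffective constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dividing the final constraint surface by the kernel of the presymplectic form reproduces the standard Dirac method when all constraints are effective, but can discard physical degrees of freedom when they are not. We remove this restriction. Call a solution of the linearized equations persistent if it can be continued, as a null vector of the presymplectic form, along every perturbation of the motion. We prove that for every real-analytic mechanical Lagrangian the persistent vectors are exactly the gauge directions, on an open dense subset of the final constraint set. Nothing is assumed about the Hessian or the constraints. The quotient by these vectors is therefore the standard Dirac phase space, whether or not the Dirac conjecture holds. When the constraint algorithm has constant rank we bound the order of perturbation needed. The bound is zero for effective constraints, and examples attain it at arbitrarily high orders. We also prove the Dirac conjecture, without rank conditions, for constraints kept in the form in which they are derived, whenever the algorithm closes in that form.
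\end{abstract}

\section{Introduction}

In a gauge theory the initial data do not determine the motion, and the physical phase space is obtained by identifying states that can evolve from the same data. In the standard method of Dirac (1964) the arbitrariness comes from the multipliers of the primary first class constraints. The geometric alternative is to divide the final constraint surface by the kernel of its presymplectic form. The two prescriptions agree precisely when the Dirac conjecture holds, that is, when all first class constraints, written in effective form, generate gauge transformations. The conjecture is understood here as a statement about states at a fixed time (Pons 2005).

Pons, Salisbury and Shepley (1999) developed the quotienting procedure for theories with secondary constraints. They showed that it always agrees with the extended Dirac method, and that it agrees with the standard method provided no constraint is ineffective, that is, has vanishing differential on the constraint surface. They also gave an example in which it loses a physical variable.

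Other positive results rest on regularity hypotheses too. This is so for the proofs of the Dirac conjecture by Costa \emph{et al} (1985) and by Henneaux and Teitelboim (1992). Gitman and Tyutin (2006) require the constraint structure to be that of the quadratic approximation. Vitagliano (2009), who describes the degeneracy of the presymplectic form on the space of solutions (see also Lee and Wald 1990), assumes formal integrability. For irregular systems the conjecture can fail (Cawley 1979), and the linearized theory can have the wrong number of degrees of freedom (Mi\v{s}kovi\'c and Zanelli 2003). Such systems are still treated as exceptions in the recent account of Russkov (2026).

Two earlier lines of work do go beyond effective constraints. The gauge directions can be generated from the primary ones by repeated Lie brackets (Gotay and Nester 1979, Lyakhovich and Sharapov 2009). This construction applies equally to non-variational equations, and it does not describe the result as a kernel. Rothe and Rothe (2004), working with purely first class systems, found that the conjecture survives if the constraints are kept as the algorithm generates them.

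In this paper we show that the gauge directions are a kernel of the presymplectic form for every analytic system. One must require a vector to remain null when the motion is perturbed to arbitrary order, including perturbations that cannot be completed to true solutions. Theorem~\ref{main} states that the quotient by this \emph{persistent kernel} is the phase space of the standard Dirac method. It contains the equivalence proved by Pons \emph{et al} (1999) as the case in which order zero suffices. Theorem~\ref{strict} proves a form of the observation of Rothe and Rothe with no assumption on the class or rank of the constraints. An example shows that keeping the constraints in this way can nevertheless miss gauge directions, so that the second theorem cannot replace the first.

Our results are local and concern finitely many degrees of freedom. Section~\ref{kernel} defines the persistent kernel and collects the tools. In section~\ref{obstructions} we show that every direction which is not gauge is obstructed by some perturbation. In section~\ref{physical} we prove the converse and obtain the physical space. Section~\ref{examples} contains the examples, and section~\ref{conclusions} a summary.

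\section{The persistent kernel of the presymplectic form}
\label{kernel}

Let $P$ be a real-analytic manifold with an analytic closed two-form $\omega$ and an analytic function $H$. The rank of $\omega$ may vary. A \emph{solution} is a $C^\infty$ curve, defined on an open interval, with
\begin{equation}
 i_{\dot x}\omega=dH. \label{eom}
\end{equation}
If $P$ is the primary constraint surface, this is the standard Dirac dynamics. Any Lagrangian $L(q,\dot q)$, whatever its Hessian, is also covered. Take coordinates $(q,v,p)$, with $\omega=dq^i\wedge dp_i$ and $H=p_iv^i-L(q,v)$; then \eqref{eom} gives the Euler--Lagrange equations.

We work in a coordinate patch of $\R^n$ and write $\omega(\xi,\zeta)=\zeta\cdot A\xi$. Equation \eqref{eom} becomes
\[
 E(x,\dot x):=A(x)\dot x-\nabla H(x)=0.
\]

The \emph{final constraint set} $M$ is the set of points that lie on solutions. Suppose that near some point $M$ is an analytic submanifold and $\Ker\omega\cap TM$ has constant rank $g$, with local frame $Z_1,\dots,Z_g$. The linear equations for $\dot x\in TM$ are solvable and have constant rank, so they have an analytic solution $X$. The solutions near the point are then those of
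\begin{equation}
 \dot x=X(x)+u^a(t)Z_a(x),\qquad x\in M, \label{control}
\end{equation}
with arbitrary multipliers $u^a$.

Let $\cG$ be the distribution spanned by the $Z_a$ and all brackets $[Y_1,[\dots,[Y_k,Z_a]]]$ with $Y_i\in\{X,Z_1,\dots,Z_g\}$. We call the point \emph{regular} if, in addition, $\cG$ has constant rank near it. Then $\cG$ is the smallest involutive distribution that contains the $Z_a$ and is preserved by $X$. It is the gauge distribution of Gotay and Nester (1979), known in control theory from Sussmann and Jurdjevic (1972). The local quotient $M/\cG$ is the reduced phase space of the standard Dirac method: its functions are those whose evolution is independent of the $u^a$. We shall recover this known fact in section~\ref{physical}.

To describe perturbations we use Weil algebras (Weil 1953). These are the finite-dimensional commutative algebras $W=\R\oplus\fm$ in which $\fm$ is a nilpotent ideal. The algebra $\R[s]/(s^{k+1})$ describes an expansion to order $k$ in one parameter, and a general $W$ allows several parameters. Functions extend to $W$-valued arguments by Taylor's formula. The component in $\R$ is called the \emph{leading term}.

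A \emph{perturbation} of a solution $\gamma_0$ is a smooth curve $\gamma$ in $W^n$, defined on a subinterval, with leading term $\gamma_0$ and with $E(\gamma,\dot\gamma)=0$. It has \emph{order} at most $k$ if it takes its values in a subalgebra with $\fm^{k+1}=0$. A \emph{Jacobi field} along $\gamma$ is a smooth $W^n$-valued solution of
\[
 \cL_\gamma\xi:=A(\gamma)\dot\xi+(\partial_\xi A)(\gamma)\,\dot\gamma-H''(\gamma)\xi=0.
\]
Because $d\omega=0$, arbitrary fields $\xi,\zeta$ satisfy
\begin{equation}
 \frac{d}{dt}\,\omega(\xi,\zeta)=\zeta\cdot\cL_\gamma\xi-\xi\cdot\cL_\gamma\zeta. \label{green}
\end{equation}
For Jacobi fields, therefore, $\omega(\xi,\zeta)\in W$ is constant. We call a Jacobi field $\xi$ \emph{null} if $\omega(\xi,\zeta)=0$ for every Jacobi field $\zeta$ on every subinterval.

The words \emph{after shrinking} will mean on a suitable non-empty open subinterval, which need not contain any prescribed time. Our central definition is the following.

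\begin{quote}
A real Jacobi field $\xi_0$ along $\gamma_0$ is \emph{persistent} if, for every perturbation $\gamma$ of $\gamma_0$, it is after shrinking the leading term of a null Jacobi field along $\gamma$. The \emph{persistent kernel} $\cK_x$ is the set of values at $x$ of persistent fields along solutions through $x$.
\end{quote}

This definition uses only $\omega$ and equation \eqref{eom}. It does not mention constraints. We shall prove that $\cK=\cG$ at every regular point. The first tool replaces the customary rank assumptions.

\begin{lemma}\label{hull}
Let $f$ be a continuous map from a non-empty topological space to $\R^d$. There are a non-empty open set $\Theta$ in its domain and an analytic submanifold $S\supset f(\Theta)$, called a \emph{hull} of $f$, with these properties.
\begin{enumerate}
\item[(a)] If $h$ is analytic on $S$ and $h\circ f=0$ near $\tau\in\Theta$, then $h=0$ on $S$ near $f(\tau)$.
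\item[(b)] Any analytic matrix on $S$ has constant rank once $\Theta$ and $S$ are replaced by suitable open subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Theta$ and $S$ with $\dim S$ least. Suppose (a) fails. The orders of vanishing of $h$ at the points $f(\tau')$, with $\tau'$ near $\tau$, are then finite. Let $m\geq1$ be the least of them. Some derivative of $h$ of order $m-1$ vanishes at all these points and has non-zero differential at one of them. Hence $f$ maps an open set into a hypersurface of $S$, a contradiction.

For (b), take a point of $f(\Theta)$ at which the rank is largest. The larger minors vanish on $f(\Theta)$, and so by (a) they vanish on $S$ near this point.
\end{proof}

It follows that \emph{the regular points are open and dense in $M$}. To see this, apply the lemma to the inclusion of any non-empty open subset of $M$, and let $\phi=0$ be local defining equations of the hull $S$. Consider the linear system
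\[
 Aw=\nabla H,\qquad d\phi\cdot w=0.
\]
By (b) we may assume that its matrix and its augmented matrix have constant rank on $S$. The two ranks agree at points of $M$, where the velocity of a solution solves the system. So the system has an analytic solution on $S$, whose integral curves solve \eqref{eom}. Thus $M=S$ locally, and $\Ker\omega\cap TM$ has constant rank. The rank of $\cG$ is lower semicontinuous, and hence locally constant on an open dense subset.

From now on we work near a regular point. We can choose $g$ of the coordinates, $y^1,\dots,y^g$, and normalize the vector fields so that $Z_ay^b=\delta_a^b$ and $Xy^b=0$. Then $u=\dot y$, and $y(t)$ is arbitrary. We call a solution \emph{generic} if $y(t)$ obeys no analytic differential equation. Precisely, we require that for no $k$, and on no subinterval, the jet $j^ky=(y,\dot y,\dots,y^{(k)})$ lies in an analytic submanifold of positive codimension. If $g=0$, every solution is generic.

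\begin{lemma}\label{generic}
(a) Suppose that along a generic solution $j^ky=\Phi\circ f$, where $f$ is a continuous curve and $\Phi$ is analytic. After shrinking, $\Phi$ is a submersion on a hull of $f$.

(b) A generic solution passes through every regular point.
\end{lemma}

\begin{proof}
By lemma~\ref{hull} we may assume that $\Phi$ has constant rank on the hull. Its image is locally a submanifold containing $j^ky$, and so it is open. This proves (a).

For (b), let
\[
 b(t)=e^{-1/(1-t^2)}\int_0^\infty\frac{e^{-r}\,dr}{1+rt^2}\quad(|t|<1),\qquad b(t)=0\quad(|t|\geq1).
\]
The Taylor series of this smooth function diverges at $0$ and has positive radius of convergence at every other point. Choose distinct times $t_j$ and labels $a_j\in\{1,\dots,g\}$ so that each label occurs at a dense set of times. With $e_a$ the standard basis of $\R^g$, put
\[
 y(t)=y_*+\sum_jc_j\,b\big((t-t_j)/\delta_j\big)\,e_{a_j}.
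\]
Here $0<\delta_j<|t_j-t_i|$ for $i<j$, the $c_j>0$ are small enough for convergence in $C^\infty$, and the constant $y_*$ adjusts the initial value. At $t_j$ the Taylor series of $y^{a_j}$ diverges, while those of the other components converge.

Suppose that $j^ky$ lies in a submanifold of positive codimension on some subinterval, with $k$ least, and take a hull $S$ of positive codimension. By minimality of $k$ and the argument for (a), we may assume that $S$ projects submersively to the jets of order $k-1$. Hence one of its equations can be solved for some $(y^a)^{(k)}$ in terms of the other jet coordinates. At a time $t_j$ with $a_j=a$, Cauchy's theorem then forces the Taylor series of $y^a$ to converge. This is a contradiction.
\end{proof}

The second tool is the diagonal form of a linear differential system, familiar in systems theory (see Ilchmann and Mehrmann 2005). Let $T$ be a matrix of linear differential operators in $t$ with smooth real coefficients. After shrinking, any smooth function is either identically zero or nowhere zero, so Euclidean division of operators is available on both sides. Move an entry of least order to the corner, reduce its row and column, and repeat. In finitely many steps we obtain
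\begin{equation}
 UTV=\Delta, \label{diag}
\end{equation}
where $U$, $V$ and their inverses are differential operators, and $\Delta$ is a possibly rectangular diagonal matrix whose entries are monic or zero.

A \emph{gauge space of rank $r$} is the image of a differential operator $R$ that acts on $r$ arbitrary functions and has a differential left inverse. We consider it on every subinterval as well. A solution of $T\xi=0$ is \emph{pure gauge} if near each time it agrees with solutions of arbitrarily small compact support. After shrinking, the following facts hold on the interval and on all its subintervals.

\begin{enumerate}
\item[(L1)] The solution space of $T$ is $F\oplus\Gamma$, where $F$ is finite dimensional and $\Gamma$ is a gauge space consisting exactly of the pure gauge solutions. A solution that is pure gauge on a subinterval belongs to $\Gamma$.
\item[(L2)] There is an operator $C$ with $CT=0$ such that $T\rho=f$ is solvable exactly when $Cf=0$. The image of a gauge space under a differential operator is a gauge space.
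\item[(L3)] If $f$ has compact support and is orthogonal to all solutions of the adjoint equation, then $f=T\rho$ with $\rho$ of compact support.
\item[(L4)] If $\Gamma_1\subset\Gamma_2$ are gauge spaces, then either they are equal, or $\Gamma_1$ has smaller rank and infinite codimension.
\end{enumerate}

Indeed, the components of $V^{-1}\xi$ that meet monic entries of $\Delta$ obey ordinary homogeneous equations, and vanish identically if they vanish on a subinterval. The other components are arbitrary and can be cut off. This gives (L1). Monic operators are surjective, so for $C$ we take the rows of $U$ that correspond to zero rows of $\Delta$. This also exhibits the image of any operator as a gauge space, and gives (L2). Statement (L3) is variation of constants for a monic entry, and is trivial for a zero row. In (L4) we have $R_1=R_2Q$ for an injective differential operator $Q$. Its diagonal form can have neither a zero column nor an entry of positive order, and the two alternatives follow.

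We write $\Gamma(\gamma)$ for the pure gauge Jacobi fields along $\gamma$, regarding $\cL_\gamma$ as a real operator. Let $\widehat W=W\oplus W^*$ be the Weil algebra in which $W$ acts naturally on its dual $W^*$ and products of two elements of $W^*$ vanish. A perturbation over $W$ is also one over $\widehat W$, of the same order.

\begin{lemma}\label{null}
Pure gauge Jacobi fields are null. Conversely, regard a perturbation $\gamma$ over $W$ as one over $\widehat W$. After shrinking, the $W$-component of every null Jacobi field, on any subinterval, belongs to $\Gamma(\gamma)$.
\end{lemma}

\begin{proof}
The first statement holds because $\omega(\xi,\zeta)$ is constant, and so is zero when $\xi$ has compact support.

Now let $\xi$ be the $W$-component of a null field. It is a Jacobi field, and $\omega(\xi,\zeta)=0$ for all $W^*$-valued Jacobi fields $\zeta$. Evaluating \eqref{green} at $1\in W$ shows that these $\zeta$ are exactly the solutions of the equation adjoint to $\cL_\gamma$. Let $\sigma(t)$ be a smooth function equal to $0$ near the left end of the interval and to $1$ near the right end. Then $\cL_\gamma(\sigma\xi)=\dot\sigma A\xi$ has compact support and is orthogonal to every such $\zeta$. By (L3) it equals $\cL_\gamma\rho$ with $\rho$ of compact support. The Jacobi field $\sigma\xi-\rho$ vanishes on the left and equals $\xi$ on the right. By (L1) it belongs to $\Gamma(\gamma)$, and then so does $\xi$.
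\end{proof}

Finally, let $\cT$ be the space of real Jacobi fields along $\gamma_0$ that are tangent to $M$. In coordinates on $M$ they are the solutions of the linearization of \eqref{control},
\begin{equation}
 \dot\xi=(X'+u^aZ_a')\,\xi+\eta^aZ_a, \label{lin}
\end{equation}
where a prime denotes the Jacobian matrix and $\eta=\delta\dot y$ is arbitrary. Solutions of \eqref{lin} are locally variations of true solutions, so they belong to $\cT$. Conversely, subtract from $\xi\in\cT$ the solution of \eqref{lin} with $\eta=0$ and the same value at $t_0$. The derivative of the difference at $t_0$ lies in $\Ker\omega\cap TM$, which is \eqref{lin} at $t_0$.

If coordinates $z$ label the leaves of $\cG$, then $Z_az=0$ and $Xz$ depends only on $z$. So $\delta z$ obeys a homogeneous linear equation, and
\begin{equation}
 \xi\in\cT,\quad \xi(t_0)\in\cG\quad\Longrightarrow\quad \xi(t)\in\cG\ \text{ for all }t. \label{stay}
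\end{equation}

\section{Obstructions to persistence}
\label{obstructions}

Lemma~\ref{null} relates null vectors to gauge transformations of the linearized theory. With ineffective constraints these transformations may leave $M$, and they can then move physical variables. We must show that perturbations remove all such spurious transformations. We begin by showing that a direction which can be continued to all orders is tangent to $M$.

\begin{lemma}\label{formal}
Let $x(t,s)$ be a real formal power series solving $E(x,\partial_tx)=0$, with $x(0,0)=x_0\in P$. If $\phi$ is analytic near $x_0$ and vanishes on $M$, then $\phi(x(t,s))=0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of analytic germs at $x_0$. The germs that vanish on $x(t,s)$ form a prime ideal $\fp$, with finitely many generators $\psi_i$. The linear system
\[
 Aw=\nabla H,\qquad d\psi_i\cdot w=0
\]
has coefficients in the fraction field of $\mathcal O/\fp$. It has the solution $\partial_tx$ in the larger fraction field of $\R[[t,s]]$, and so it has a solution in the smaller field. Thus there are an analytic vector field $Y$ and a germ $h\notin\fp$ such that $Y\psi_i$ and the components of $AY-h\nabla H$ lie in $\fp$.

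Suppose $\phi\notin\fp$, so that $h\phi\notin\fp$. By the theorem of Artin (1968), a formal solution of convergent equations agrees to any prescribed order with a convergent solution. Applied to $\psi_i=0$, it gives real points $x_1$, arbitrarily near $x_0$, at which all $\psi_i=0$ and $h\phi\neq0$. Along the integral curve of $Y/h$ through $x_1$ the $\psi_i$ obey homogeneous linear equations, so they remain zero. This curve therefore solves \eqref{eom}. Hence $x_1\in M$, which contradicts $\phi(x_1)\neq0$.
\end{proof}

In the usual setting a known finite order is enough. The constraint algorithm (Gotay \emph{et al} 1978) starts from $M_1=P$. It defines $M_{j+1}\subset M_j$ by the conditions $dH(Y)=0$ for all $Y$ in
\[
 TM_j^\perp=\{Y\in TP|_{M_j}:\ \omega(Y,TM_j)=0\}.
\]
We say that it has \emph{constant rank} if, near our point, each $M_j$ is an analytic submanifold, each $TM_j^\perp$ has constant rank, and $M_f=M$. Let $\chi_j$ be the list of constraints $dH(Y)$ obtained from a frame of $TM_j^\perp$. By the inequality of \L{}ojasiewicz (1959) there are positive integers $d_j$ such that locally
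\begin{equation}
 \operatorname{dist}(x,M_{j+1})^{d_j}\leq\text{const}\cdot|\chi_j(x)|,\qquad x\in M_j. \label{loj}
\end{equation}
If the constraints are effective, so that $d\chi_j$ cuts out $TM_{j+1}$ in $TM_j$, we can take $d_j=1$.

\begin{lemma}\label{finite}
Suppose the algorithm has constant rank, and let $N=d_1\cdots d_{f-1}$. If $\gamma=\gamma_0+s\xi_0+\cdots$ is a perturbation over $\R[s]/(s^{N+1})$, then $\xi_0$ is tangent to $M$.
\end{lemma}

\begin{proof}
Regard $\gamma$ as a polynomial in a real parameter $s$. Suppose that the defining functions of $M_j$ are $O(s^m)$ on $\gamma$, where $m\leq N+1$. For $j=1$ this holds with $m=N+1$. Projecting onto $M_j$ in adapted coordinates gives a family $\tilde\gamma$ that differs from $\gamma$ by $O(s^m)$, as does its time derivative. Hence $E=O(s^m)$ on $\tilde\gamma$.

Contraction with the frame of $TM_j^\perp$ removes the velocity term and gives $\chi_j(\tilde\gamma)=O(s^m)$. By \eqref{loj}, the defining functions of $M_{j+1}$ vanish on $\gamma$ to order at least $m/d_j$. Those of $M$ therefore vanish to order at least $(N+1)/N>1$.
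\end{proof}

In the next statement $N$ may be the number of lemma~\ref{finite}, when that lemma applies. In every case it may be $\infty$.

\begin{proposition}\label{upper}
Let $\gamma_0$ be any solution near a regular point. Inside every subinterval there is a perturbation of $\gamma_0$, of order less than $N$, along which the leading terms of all null Jacobi fields take their values in $\cG$. Consequently every persistent field takes its values in $\cG$.
\end{proposition}

\begin{proof}
Until the last paragraph we use only algebras with $\fm^N=0$, which is no restriction if $N=\infty$. An \emph{extension} of a perturbation $\gamma$ over $W$ is a perturbation $\gamma'$ over some $W'$, on a subinterval, together with a homomorphism $\pi':W'\to W$ such that $\pi'\gamma'=\gamma$. After shrinking, $\pi'\Gamma(\gamma')$ is a gauge space of Jacobi fields along $\gamma$. Choose an extension $(\gamma^\sharp,\pi^\sharp)$ and an interval for which its rank is least, and put
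\[
 \Sigma(\gamma):=\pi^\sharp\,\Gamma(\gamma^\sharp).
\]

Let $(\gamma',\pi')$ be any extension on a subinterval of this interval. The pair $(\gamma^\sharp,\gamma')$ is an extension over the Weil algebra
\[
 \{(a,b)\in W^\sharp\times W':\ \pi^\sharp a=\pi'b\},
\]
which again has $\fm^N=0$. The image in $W^n$ of its pure gauge fields lies both in $\Sigma(\gamma)$ and in $\pi'\Gamma(\gamma')$. By minimality and (L4), this image equals $\Sigma(\gamma)$ after shrinking. Thus $\Sigma(\gamma)\subset\pi'\Gamma(\gamma')$. Applying this to $(\gamma')^\sharp$, which is also an extension of $\gamma$, we obtain after shrinking
\begin{equation}
 \Sigma(\gamma)\subset\pi'\,\Sigma(\gamma'). \label{lift}
\end{equation}

We claim that $\Sigma(\gamma_0)\subset\cT$. The argument follows the $T^1$-lifting method of deformation theory (Ran 1992, Kawamata 1992). Take $\xi_0\in\Sigma(\gamma_0)$ on any subinterval. On nested intervals we construct perturbations $\gamma_k$ over $\R[s]/(s^{k+1})$ and, for $k<N$, fields $\xi_k\in\Sigma(\gamma_k)$, each reducing to its predecessor. Given $\gamma_k$ and $\xi_k$, define
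\[
 \gamma_{k+1}=\gamma_0+\int_0^s\xi_k\,ds.
\]
This reduces to $\gamma_k$. The expression $E(\gamma_{k+1},\dot\gamma_{k+1})$ vanishes at $s=0$, and
\[
 \partial_sE(\gamma_{k+1},\dot\gamma_{k+1})\equiv\cL_{\gamma_k}\xi_k\equiv0\pmod{s^{k+1}}.
\]
So $\gamma_{k+1}$ is a perturbation. If $k+1<N$ it is an extension of $\gamma_k$, and \eqref{lift} supplies $\xi_{k+1}$ on a smaller interval.

Choose each interval with compact closure in the preceding one, so that they have a common time $t_*$. If $N$ is finite, apply lemma~\ref{finite} to $\gamma_N$. If $N=\infty$, the Taylor series of the $\gamma_k$ at $t_*$ define a formal solution, and we apply lemma~\ref{formal}. In both cases $\xi_0(t_*)\in TM$. Such times occur in every subinterval, so the claim follows by continuity.

Since $\Sigma(\gamma_0)$ is a gauge space, each of its elements agrees near any time with an element of compact support. By \eqref{stay}, its elements take their values in $\cG$. Now regard $\gamma_0^\sharp$ as a perturbation over $\widehat{W^\sharp}$. By lemma~\ref{null}, after shrinking, the leading terms of its null fields belong to $\Sigma(\gamma_0)$. This is the required perturbation. A persistent field thus lies in $\cG$ at a dense set of times, and hence at all times.
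\end{proof}

\section{Physical space}
\label{physical}

It remains to show that perturbations do not remove any true gauge direction. We cannot appeal to a gauge symmetry of the action, because the solutions may contain arbitrary functions that come from no such symmetry. We use generic solutions instead.

\begin{proposition}\label{lower}
Along a generic solution, every Jacobi field with values in $\cG$ is persistent.
\end{proposition}

\begin{proof}
We first show that, starting from $\xi=0$, equation \eqref{lin} can reach every vector of $\cG$ with $\eta$ supported in any prescribed subinterval $I$. This is a version, for our notion of genericity, of a theorem of Sontag (1992) and Coron (1994).

By variation of constants, a covector annihilates the reachable space exactly when its transport $\lambda(t)$ under the linearized flow satisfies $\lambda\cdot Z_a=0$ on $I$. The curve $w=(\gamma_0,\lambda)$ in $T^*\!M$ obeys $\dot w=\tilde X+u^a\tilde Z_a$, where the tilde denotes the cotangent lift. Let $S$ be a hull of $w|_I$, and let $h$ be one of its defining functions. Along the curve,
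\[
 \tilde Xh+\dot y^a\tilde Z_ah=0.
\]
Suppose that one of the coefficients, say $\tilde Z_1h$, is non-zero somewhere on the curve. Solving for $\dot y^1$ and differentiating, we express $j^ky$ analytically in terms of $w$, $y^1$ and $j^ky^2,\dots,j^ky^g$. For large $k$ these are fewer than $g(k+1)$ variables, which contradicts lemma~\ref{generic}(a).

So $\tilde Z_ah$ and $\tilde Xh$ vanish on the curve, and hence on $S$ near it. That is, $\tilde X$ and the $\tilde Z_a$ are tangent to $S$. The functions $\lambda\cdot Z_a$ also vanish on $S$, and $\tilde Y_1(\lambda\cdot Y_2)=\lambda\cdot[Y_1,Y_2]$. Repeated differentiation shows that $\lambda$ annihilates $\cG$ at some time, and by \eqref{stay} at all times. This proves the assertion, which holds equally with time reversed.

Let $\xi_0$ be a Jacobi field with values in $\cG$. It belongs to $\cT$. Cut off its function $\eta$ outside a small neighbourhood of a given time, keeping the field unchanged near that time. The new solution of \eqref{lin} still lies in $\cG$. By what we have just proved, it can be steered to zero on both sides within arbitrarily short intervals. Thus $\xi_0$ belongs to the space $\Gamma_{\cT}$ of pure gauge solutions of the linear system that defines $\cT$.

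Now let $\gamma$ be any perturbation, and let $\phi=0$ be defining equations of $M$. For $x\in W^n$ with leading term $x_0$, let $e$ be the list consisting of $\phi(x_0)$ and the real components of $E(x,\dot x)$. These are analytic functions of the real components of $(x,\dot x)$, and they vanish along $\gamma$. Write their linearization along $\gamma$ as
\begin{equation}
 T_1\,\delta y+T_2\,\rho=0, \label{split}
\end{equation}
where $\delta y$ consists of the $y$-components of the leading term and $\rho$ of all other real components. The solutions are the Jacobi fields along $\gamma$ whose leading term lies in $\cT$.

Take $C$ as in (L2) for the operator $T_2$. A function $\delta y$ extends to a solution exactly when $CT_1\delta y=0$. Moreover
\[
 CT_1\delta y=C(T_1\delta y+T_2\rho)
\]
identically. For large $k$, each row of $CT_1$ at time $t$ is therefore a covector on the space of $k$-jets with two properties. It involves only the differentials of $j^ky$, and it is a combination of the differentials at $j^k\gamma(t)$ of $e$ and its total time derivatives. The latter functions vanish on a hull $S$ of $j^k\gamma$, so the covector annihilates $TS$. By lemma~\ref{generic}(a), $j^ky$ is a submersion on $S$ after shrinking. Hence $CT_1=0$, and every $\delta y$ extends to a solution of \eqref{split}.

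Decompose the solution space of \eqref{split} as $F\oplus\Gamma$ by (L1). After shrinking, the leading terms of $\Gamma$ form a gauge space $\bar\Gamma\subset\Gamma_{\cT}$. The elements of $\cT$ with $\delta y=0$ form a finite-dimensional space, by \eqref{lin}. Since every $\delta y$ is attained and $F$ is finite dimensional, $\bar\Gamma$ has finite codimension in $\cT$ on every subinterval. By (L4), $\bar\Gamma=\Gamma_{\cT}$ after shrinking. So $\xi_0$ is the leading term of a pure gauge Jacobi field along $\gamma$, and this field is null by lemma~\ref{null}.
\end{proof}

By lemma~\ref{generic}(b) and \eqref{stay}, every vector of $\cG$ is a value of a $\cG$-valued Jacobi field along a generic solution. The two propositions therefore give our main result.

\begin{theorem}\label{main}
Let $(P,\omega,H)$ be any real-analytic system with $d\omega=0$. The regular points are open and dense in the final constraint set $M$, and at each of them
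\begin{equation}
 \cK=\cG. \label{KG}
\end{equation}
Along a generic solution near such a point, a Jacobi field is persistent if and only if it takes its values in $\cG$. If the constraint algorithm has constant rank, with exponents $d_j$ as in \eqref{loj}, the same conclusions hold when persistence is tested only on perturbations of order at most $d_1\cdots d_{f-1}-1$.
\end{theorem}

In particular $\cK$ is an involutive distribution, and we can form the local quotient
\begin{equation}
 \mathcal P:=M/\cK. \label{phys}
\end{equation}
Equation \eqref{control} projects to a deterministic equation on $\mathcal P$. Conversely, if the evolution of a function is independent of the multipliers, its differential annihilates the reachable space of \eqref{lin}. Along generic solutions this space is $\cG$, so the function is a function on $\mathcal P$. Thus \eqref{phys} is the physical space of the standard Dirac method.

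Let us compare it with the quotient by $\Ker\omega_M$, where $\omega_M$ is the pullback of $\omega$ to $M$. The fields $X$ and $Z_a$ preserve $\omega_M$, and $Z_a\in\Ker\omega_M$. Hence $\cK=\cG\subset\Ker\omega_M$, and both $\omega_M$ and $H$ project to $\mathcal P$. The projected form may be degenerate. Its kernel, $\Ker\omega_M/\cK$, consists exactly of the physical directions that the extended Dirac method discards.

The earlier equivalence theorem is the case of order zero. If all constraints are effective, lemma~\ref{finite} with $N=1$ shows that all real Jacobi fields belong to $\cT$. A vector of $\Ker\omega_M$, transported by \eqref{lin} with $\eta=0$, stays in $\Ker\omega_M$ and so gives a null field. By lemma~\ref{null} this field is pure gauge after shrinking, and by \eqref{stay} it lies in $\cG$. Hence $\Ker\omega_M=\cG$. This special case does not use analyticity.

A branch of solutions may lie over the non-regular points of $M$ and be distinguished only by its velocities. To treat it, add coordinates $(v,\pi)$ and use $\omega+dx^i\wedge d\pi_i$ and $H+\pi_iv^i$. The equations become \eqref{eom} together with $v=\dot x$ and $\pi=0$, so the new final constraint set consists of the first jets of solutions. By iteration, theorem~\ref{main} applies on an open dense subset of the $k$-jets of solutions, for every $k$.

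We turn now to what can be found without perturbations, by leaving the constraints in ineffective form. For the rest of this section $\omega$ and $H$ need only be smooth on a coordinate patch, and no point is assumed regular. Call a function $\chi(x)$ a \emph{derived constraint} if there is an identity
\begin{equation}
 \chi=\sum_ka_k\cdot\frac{d^kE}{dt^k}, \label{derived}
\end{equation}
where the sum is finite and the $a_k$ are smooth in $x$ and polynomial in its time derivatives. Such constraints arise by differentiation and linear combination, with no extraction of roots.

Let $J$ be the ideal generated by finitely many derived constraints, and write $\equiv$ for equality of components modulo $J$. We say that the algorithm \emph{closes} on $J$ if there is a vector field $X$ with $i_X\omega\equiv dH$ and $XJ\subset J$. The zero set of $J$ is then $M$. Call a vector field $Y$ \emph{strictly first class} if $YJ\subset J$ and $i_Y\omega\equiv d\chi$ for some $\chi\in J$. Call it \emph{primary} if, in addition, $i_Y\omega\equiv0$. In these terms the Dirac conjecture holds.

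\begin{theorem}\label{strict}
If the algorithm closes on $J$, every strictly first class vector field is a finite sum $\sum_k(\ad X)^kY_k$, in which the $Y_k$ are primary and strictly first class.
\end{theorem}

\begin{proof}
Let $B$ be the ring of smooth functions modulo $J$. Let $B[\partial]$ be the ring of operators with $\partial b=b\partial+Xb$. The substitution $x^{(k)}=X^kx$ sends $E$ and its time derivatives to zero in $B$. It turns the linearization of $E$ into a first order operator $\cL$ over $B$, with leading coefficient $A$, which is formally self-adjoint by \eqref{green}. For any vector field $\zeta$,
\[
 \cL\zeta=A[X,\zeta]+\zeta(AX-\nabla H).
\]
Hence $\cL\zeta\equiv A[X,\zeta]$ whenever $\zeta J\subset J$.

Linearizing \eqref{derived} and substituting, we find for every $\chi\in J$ a row $a_\chi$ over $B[\partial]$ such that
\begin{equation}
 d\chi=a_\chi\circ\cL. \label{factor}
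\end{equation}
Let $Y$ be strictly first class, with $AY\equiv\nabla\chi$. The adjoint of \eqref{factor} reads $AY=\cL\circ\sum_{k=0}^m\zeta_k\partial^k$ for some vector fields $\zeta_k$. Put $\zeta_{m+1}=0$ and $\zeta_{-1}=-Y$. Comparing powers of $\partial$ gives, for $0\leq k\leq m+1$,
\begin{equation}
 A\zeta_{k-1}+\cL\zeta_k\equiv0. \label{chain}
\end{equation}
For $k\leq-1$ define $\zeta_{k-1}=-[X,\zeta_k]$. These fields preserve $J$, so \eqref{chain} holds for negative $k$ too.

Formal series $\sum b_k\partial^k$, with $k$ bounded above, form a left $B[\partial]$-module under $\partial(b\partial^k)=b\partial^{k+1}+(Xb)\partial^k$. Equations \eqref{chain} say that $\Xi=\sum_{k\leq m}\zeta_k\partial^k$ satisfies $\cL\,\Xi=0$. By \eqref{factor}, $d\chi'\cdot\Xi=0$ for every $\chi'\in J$. Thus \emph{all} the $\zeta_k$ preserve $J$. By \eqref{chain}, the fields
\[
 Y_k=(-1)^{k+1}\big(\zeta_{k-1}+[X,\zeta_k]\big),\qquad 0\leq k\leq m+1,
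\]
are then primary and strictly first class. The sum $\sum_k(\ad X)^kY_k$ telescopes to $-\zeta_{-1}=Y$.
\end{proof}

The relations \eqref{chain} resemble the chains of Castellani (1982), but they are not required to terminate. At regular points of an analytic system, theorems~\ref{main} and \ref{strict} give
\begin{equation}
 \{\text{values of strictly first class fields}\}\ \subset\ \cK=\cG\ \subset\ \Ker\omega_M. \label{sandwich}
\end{equation}
We now show that both inclusions can be proper.

\section{Examples}
\label{examples}

Take first the Lagrangian of Pons \emph{et al} (1999),
\[
 L=\tfrac12\dot q_1^2+\frac{1}{2z}\dot q_2^2,\qquad z\neq0.
\]
On the primary constraint surface $H=\frac12p_1^2+\frac12zp_2^2$, and $M$ is given by $p_2=0$. The kernel of $\omega_M$ is spanned by $\partial/\partial z$ and $\partial/\partial q_2$. The constraint $p_2^2=0$ disappears on linearization, so there is a Jacobi field with $\delta p_2=1$ and $\delta\dot q_2=z$. It pairs non-trivially with $\partial/\partial q_2$, which is therefore not persistent. The kernel $\cK$ is spanned by $\partial/\partial z$, and $\mathcal P$ has the three coordinates $q_1,p_1,q_2$ required by the Lagrangian equations.

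In that example order zero decides the matter. For an even integer $N\geq2$, consider instead
\begin{equation}
 L=p(\dot q-z)+w^{N+1}+wz^N. \label{ex2}
\end{equation}
Here $P$ has coordinates $(q,p,z,w)$, with $\omega=dq\wedge dp$ and $H=pz-w^{N+1}-wz^N$. The equations are
\[
 \dot q=z,\qquad \dot p=0,\qquad p=Nwz^{N-1},\qquad (N+1)w^N+z^N=0.
\]
So $M$ is the line $p=z=w=0$, on which $q$ is constant in time. There is no gauge freedom, although $\Ker\omega_M=TM$. The algorithm has one step, and \eqref{loj} holds with $d_1=N$.

The Hessian of $w^{N+1}+wz^N$ is homogeneous of degree $N-1$, so it vanishes on every perturbation of order at most $N-2$. Along such a perturbation all Jacobi fields have $\delta p=0$, and $\partial/\partial q$ remains null. Over $\R[s]/(s^N)$, however, we have the perturbation
\[
 q=q_0+st,\qquad z=s,\qquad p=w=0.
\]
It carries the Jacobi field $\zeta$ with $\delta w=1$, $\delta p=Ns^{N-1}$ and $\delta q=\delta z=0$. Every field $\xi$ with leading term $\partial/\partial q$ has $\omega(\xi,\zeta)=Ns^{N-1}\neq0$. The order $N-1$ allowed by theorem~\ref{main} is thus attained.

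In Dirac's phase space for \eqref{ex2}, the effective forms $z$ and $w$ of the ineffective constraint are second class, since their momenta are primary constraints. The first class constraint $p$ arises from the effective function $p-Nwz^{N-1}$. An ineffective constraint can therefore spoil the ordinary quotient even when its effective form is second class.

For the first inclusion in \eqref{sandwich}, take
\begin{equation}
 L=p(\dot q-w)+f,\qquad f=a^4+b^4+2wa^2b^2,\qquad |w|<1. \label{ex3}
\end{equation}
Now $\omega=dq\wedge dp$ and $H=pw-f$. With subscripts denoting partial derivatives, the algorithm closes on $J=(f_a,f_b,p-f_w)$, with $X=w\,\partial/\partial q$. The set $M$ is $a=b=p=0$. On it $w(t)$ is arbitrary and $\dot q=w$, so $\cK=\cG=TM$.

Let $Y$ be primary and strictly first class. Its components $Y^q$ and $Y^p$ lie in $J$. Its components $Y^a$ and $Y^b$ vanish on $M$, because $Y$ preserves $J$ and so is tangent to $M$. Substitute $p=f_w$, and let $\alpha=\partial Y^a/\partial a$ and $\beta=\partial Y^b/\partial b$ on $M$. Comparing the coefficients of $a^3$ and $ab^2$ in the condition $Yf_a\in(f_a,f_b)$ gives $Y^w=2w(\alpha-\beta)$ on $M$. The condition on $f_b$ gives $Y^w=2w(\beta-\alpha)$. Hence $Y$ vanishes on $M$, and by theorem~\ref{strict} so does every strictly first class field. The constraints in their derived form thus generate none of the gauge freedom of \eqref{ex3}, while the persistent kernel contains all of it.

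Finally, theorem~\ref{main} is false for merely smooth systems. Take $P=\R$, $\omega=0$ and $H=\exp(-1/x^2)$, with $H(0)=0$. Then $M=\{0\}$ and $\cG=0$. All derivatives of $H$ vanish at $0$, so every field along every perturbation is a null Jacobi field, and $\cK=\R$.

\section{Conclusions}
\label{conclusions}

Our results are these.

1) For every analytic system with finitely many degrees of freedom, the gauge directions are exactly the null vectors of the presymplectic form that persist under perturbation. This holds at all regular points of the final constraint set, and those points are open and dense in it.

2) The quotient by the persistent kernel is the physical space of the standard Dirac method. The equivalence needs neither effective constraints, nor the Dirac conjecture, nor constant rank of the Hessian or of the intermediate constraints.

3) When the algorithm has constant rank, perturbations of order $d_1\cdots d_{f-1}-1$ suffice. For effective constraints this gives the earlier equivalence theorem. The Lagrangians \eqref{ex2} attain the bound, so no fixed order serves for all theories.

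4) When the algorithm closes without extraction of roots, the Dirac conjecture is true for the strictly first class fields, even at singular points. These fields can miss gauge directions, just as the effective first class constraints can include physical ones.

5) Analyticity cannot be weakened to smoothness in theorem~\ref{main}. We have not treated the non-regular points, the global structure of the space of leaves, or field theories.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}

\item Artin M 1968 On the solutions of analytic equations \emph{Invent.\ Math.} \textbf{5} 277

\item Castellani L 1982 Symmetries in constrained Hamiltonian systems \emph{Ann.\ Phys.} \textbf{143} 357

\item Cawley R 1979 Determination of the Hamiltonian in the presence of constraints \emph{Phys.\ Rev.\ Lett.} \textbf{42} 413

\item Coron J-M 1994 Linearized control systems and applications to smooth stabilization \emph{SIAM J.\ Control Optim.} \textbf{32} 358

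\item Costa M E V, Girotti H O and Sim\~oes T J M 1985 Dynamics of gauge systems and Dirac's conjecture \emph{Phys.\ Rev.} D \textbf{32} 405

\item Dirac P A M 1964 \emph{Lectures on Quantum Mechanics} (New York: Yeshiva University Press)

\item Gitman D M and Tyutin I V 2006 Symmetries and physical functions in general gauge theory \emph{Int.\ J.\ Mod.\ Phys.} A \textbf{21} 327, hep-th/0503218

\item Gotay M J and Nester J M 1979 Presymplectic Hamilton and Lagrange systems, gauge transformations and the Dirac theory of constraints \emph{Lecture Notes in Physics} vol 94 (Berlin: Springer) p 272

\item Gotay M J, Nester J M and Hinds G 1978 Presymplectic manifolds and the Dirac--Bergmann theory of constraints \emph{J.\ Math.\ Phys.} \textbf{19} 2388

\item Henneaux M and Teitelboim C 1992 \emph{Quantization of Gauge Systems} (Princeton: Princeton University Press)

\item Ilchmann A and Mehrmann V 2005 A behavioral approach to time-varying linear systems. Part 1: general theory \emph{SIAM J.\ Control Optim.} \textbf{44} 1725

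\item Kawamata Y 1992 Unobstructed deformations: a remark on a paper of Z.~Ran \emph{J.\ Algebraic Geom.} \textbf{1} 183

\item Lee J and Wald R M 1990 Local symmetries and constraints \emph{J.\ Math.\ Phys.} \textbf{31} 725

\item \L{}ojasiewicz S 1959 Sur le probl\`eme de la division \emph{Studia Math.} \textbf{18} 87

\item Lyakhovich S L and Sharapov A A 2009 Normal forms and gauge symmetries of local dynamics \emph{J.\ Math.\ Phys.} \textbf{50} 083510, arXiv:0812.4914

\item Mi\v{s}kovi\'c O and Zanelli J 2003 Dynamical structure of irregular constrained systems \emph{J.\ Math.\ Phys.} \textbf{44} 3876, hep-th/0302033

\item Pons J M 2005 On Dirac's incomplete analysis of gauge transformations \emph{Stud.\ Hist.\ Phil.\ Mod.\ Phys.} \textbf{36} 491, physics/0409076

\item Pons J M, Salisbury D C and Shepley L C 1999 Reduced phase space: quotienting procedure for gauge theories \emph{J.\ Phys.\ A: Math.\ Gen.} \textbf{32} 419

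\item Ran Z 1992 Deformations of manifolds with torsion or negative canonical bundle \emph{J.\ Algebraic Geom.} \textbf{1} 279

\item Rothe H J and Rothe K D 2004 Gauge identities and the Dirac conjecture \emph{Ann.\ Phys.} \textbf{313} 479, hep-th/0406044

\item Russkov K 2026 Remarks on Dirac--Bergmann algorithm, Dirac's conjecture and the extended Hamiltonian, arXiv:2602.00284

\item Sontag E D 1992 Universal nonsingular controls \emph{Syst.\ Control Lett.} \textbf{19} 221

\item Sussmann H J and Jurdjevic V 1972 Controllability of nonlinear systems \emph{J.\ Differ.\ Equations} \textbf{12} 95

\item Vitagliano L 2009 Secondary calculus and the covariant phase space \emph{J.\ Geom.\ Phys.} \textbf{59} 426, arXiv:0809.4164

\item Weil A 1953 Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables \emph{G\'eom\'etrie Diff\'erentielle (Strasbourg, 1953)} (Paris: CNRS) p 111

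\end{list}

\end{document}
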